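\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\uv}[1]{\hat{\mathbf{#1}}}
\newcommand{\acc}{\ {\rm cm\,s^{-2}}}

\begin{document}
\renewcommand{\thefootnote}{\alph{footnote}}

\title{HOW HARD CAN BIG BANG RELIC NEUTRINOS PUSH?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Big bang relic neutrinos scatter coherently off macroscopic bodies and thereby
accelerate them. Existing predictions are estimates for particular targets and
leave open how much a better design could gain. We maximize the acceleration over
all shapes and internal structures of a static target, at second order in the Fermi
constant. For elastic scattering of unclustered Dirac neutrinos, and to first order
in the wind velocity, we find the exact optimum: a flat plate of thickness 0.94~mm.
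In tungsten, for minimal normally ordered masses, it gives
$7.7\times10^{-31}\acc$. This is at least twice what any sphere or isotropic foam
can give, but a hundred times less than commonly quoted. For scattering which
changes the neutrino mass, a laminate comes within 8\,\% of a universal ceiling in
each channel. Finally, we find a force which needs neither a wind nor a lepton
asymmetry: an isotropic background pushes a magnet along its axis. For Majorana
neutrinos and laminated iron, the acceleration is $5\times10^{-32}\acc$, fixed by
measured oscillation parameters. It exceeds the elastic wind signal of any
unpolarized tungsten target more than a hundredfold.
\end{abstract}

\section{\label{intro}Introduction}

The hot big bang leaves behind a cosmic neutrino background (C$\nu$B) with a
temperature $T=1.676\times10^{-4}$~eV. No laboratory has registered it so far. One
of the oldest proposals is to look for the mechanical force of the ``neutrino wind''
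caused by our motion through the C$\nu$B. In a homogeneous background, this force
vanishes at first order in $G_F$~\cite{Cabibbo,Langacker}, and the first order
torque on a magnet requires a lepton or helicity asymmetry~\cite{Stodolsky,Duda}.
At second order there is a force, enhanced by coherence over the reduced de Broglie
wavelength $\bar\lambda$~\cite{Shvartsman,Smith,Duda}. In his review of detection
methods, Ringwald~\cite{Ringwald} (see also Ref.~\cite{RW}) gave for it the
estimate
\begin{equation}
\label{eq:old}
a\simeq 2\times10^{-28}\acc\,
\left(\frac{n_\nu}{\bar n_\nu}\right)
\left(\frac{10^{-3}}{v_{\rm rel}}\right)
\left(\frac{\rho_{\rm t}}{\rm g/cm^3}\right)
\left(\frac{r_{\rm t}}{\bar\lambda}\right)^3 .
\end{equation}
It applies to Dirac neutrinos of overdensity $n_\nu/\bar n_\nu$ and mean speed
$v_{\rm rel}$, and to a target of density $\rho_{\rm t}$ and size
$r_{\rm t}<\bar\lambda$ ($\hbar=c=1$). He expected a considerable gain from
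foams~\cite{Shvartsman} or laminates~\cite{Smith}, and a suppression by powers of
$v_{\rm rel}$ for Majorana neutrinos.

The estimate has since been revisited by Domcke and Spinrath~\cite{Domcke}, by
Shergold~\cite{Shergold}, and by Bauer and Shergold~\cite{Bauer}, who include
structure factors and mass changing scattering off electrons. Liao~\cite{Liao}
showed that a periodic target converts one mass eigenstate resonantly into another
and feels a force in a wind. He also noted that the Majorana suppression is absent
if the final neutrino is relativistic. Forces on specific bodies and pairs of bodies
have been calculated for neutrinos and for light dark
matter~\cite{Birrell,Fu,Gan}. To our knowledge, however, two questions have not been
answered. What is the largest acceleration that any target can have? And is a wind
needed at all?

We address both questions here. Section~\ref{force} gives the force on an arbitrary
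static target. In Section~\ref{shape}, we replace Eq.~(\ref{eq:old}) by upper bounds
valid for all shapes, together with targets which reach or nearly reach them. In
Section~\ref{nowind}, we derive a force which survives in an isotropic background.
Table~\ref{tab:results} summarizes the outcome.

\begin{table}[t]
\caption{Accelerations in units of $10^{-32}\acc$, for an unclustered C$\nu$B with a
massless lightest neutrino and normal (NO) or inverted (IO) ordering. Wind entries
are of first order in the wind velocity. The iron is uniformly magnetized. The
factor $\eta_{21}$ lies between 0.015 and 1.985, depending on a Majorana phase.}
\label{tab:results}
\small
\begin{center}
\begin{tabular}{|l|l|l|c|c|c|}
\hline
Effect & Target & Channels & NO & IO & Eq.\\
\hline\hline
Dirac, & W plate, 0.94~mm & elastic & 77 & 29 & (\ref{eq:plate})\\
wind & W, any shape & elastic & $\le77$ & $\le29$ & (\ref{eq:plate})\\
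 & W, any shape & all & $\le85$ & $\le64$ & (\ref{eq:plate}), (\ref{eq:conv})\\
\hline
Majorana, & W, any shape & elastic & $\le0.04$ & $\le0.04$ & (\ref{eq:majbound})\\
wind & Fe, any shape & elastic & $\le0.5$ & $\le0.2$ & Sec.~\ref{majel}\\
 & W laminate & conversion & 3.0 & $41\,\eta_{21}$ & (\ref{eq:conv})\\
 & W, any shape & all & $\le6.4$ & $\le45\,\eta_{21}+4.7$ &
   (\ref{eq:majbound}), (\ref{eq:conv})\\
\hline
Majorana, no wind & Fe laminate, 143~$\mu$m & conversion & 5.1 & 5.1 &
   (\ref{eq:thrust})\\
Dirac, no wind & Fe plate, 0.94~mm & elastic & 11 & 3.0 & (\ref{eq:thrustD})\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{\label{force}How Large a Force?}

Before targets can be compared, we need an expression for the force which is valid
for all of them. In this section, we separate it into a factor describing the shape
and a kernel describing the neutrinos.

We take the background to be an incoherent mixture of mass eigenstates $\nu_i$, with
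two populated states per mass. In the C$\nu$B rest frame, these are a left-helical
neutrino and a right-helical antineutrino in the Dirac case, and both helicities in
the Majorana case~\cite{LLS}. Unless stated otherwise, each state has the
unclustered laboratory distribution~\cite{LUY}
\begin{equation}
\label{eq:f}
f_i(\vv p)=f_0(|\vv p-E\vv u|)\,,\qquad f_0(p)=\frac1{e^{p/T}+1}\,,
\end{equation}
where $\vv u$ is the wind velocity, $u=1.23\times10^{-3}$. For a mass of 0.05~eV,
gravitational clustering changes the local density by about ten
percent~\cite{Mertsch}.

The target is rigid and at rest. Its mass density is $\rho_{\rm t}\,\chi(\vv x)$,
where $\chi$ is an arbitrary integrable function with $0\le\chi\le1$. This covers
solid bodies, grains, foams, and laminates. Per atomic mass unit $m_u$, the material
contains $Y_e$ electrons, $Y_n$ neutrons, and an excess $Y_s$ of electrons with spin
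parallel rather than antiparallel to a fixed direction $\uv s$. Averaging the
Standard Model four-fermion interaction over this neutral medium gives
\begin{equation}
\label{eq:H}
H=\sqrt2\,G_F\frac{\rho_{\rm t}}{m_u}\sum_{ij}e^{i\varphi_{ij}}
\int d^3x\,\chi(\vv x)\,\bar\nu_j\,\slashed J_{ij}P_L\,\nu_i\,,\qquad
J^\mu_{ij}=(c_{ij},\,-b_{ij}\uv s)\,,
\end{equation}
with $\varphi_{ij}=\arg(U_{ej}^*U_{ei})$ and
\begin{equation}
c_{ij}=|U_{ei}U_{ej}|\,Y_e-\tfrac12\delta_{ij}Y_n\,,\qquad
b_{ij}=\left(|U_{ei}U_{ej}|-\tfrac12\delta_{ij}\right)Y_s\,.
\end{equation}
We write $\Delta_{ij}=m_i^2-m_j^2$. Numerical values are based on
Table~\ref{tab:materials} and on the rounded oscillation parameters~\cite{NuFit}
$|U_{ei}|^2=(0.678,\,0.300,\,0.022)$, $\Delta_{21}=7.5\times10^{-5}$~eV$^2$, and
$2.5\times10^{-3}$~eV$^2$ for the largest splitting.

\begin{table}[t]
\caption{Target materials. For iron, $Y_s$ corresponds to 2.1 aligned spins per
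atom.}
\label{tab:materials}
\small
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
 & $\rho_{\rm t}$ [g/cm$^3$] & $Y_e$ & $Y_n$ & $Y_s$ & $c_{11}$ & $c_{22}$ &
 $c_{33}$\\
\hline\hline
W & 19.3 & 0.4025 & 0.598 & 0 & $-0.026$ & $-0.178$ & $-0.290$\\
Fe & 7.87 & 0.4656 & 0.536 & 0.0376 & $+0.048$ & $-0.128$ & $-0.258$\\
\hline
\end{tabular}
\end{center}
\end{table}

In the process $\nu_i(\vv p)\to\nu_j(\vv k)$, the neutrino energy $E$ is conserved
and the target receives the momentum $\vv q=\vv p-\vv k$. At order
$G_F^2$,\footnote{For a non-relativistic neutrino of mass $m$ and a potential $V$
confined to a radius $R$, the Born series is controlled by $m|V|R^2$. This is below
$10^{-2}$ for $m=0.05$~eV and a tungsten ball with $R=10$~cm.} the golden rule gives
the force
\begin{equation}
\label{eq:golden}
\vv F=\frac{2G_F^2\rho_{\rm t}^2}{m_u^2}\sum_{ij}
\int\frac{d^3p\,d^3q}{(2\pi)^6}\,\vv q\,f_i(\vv p)\,|\tilde\chi(\vv q)|^2\,
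\frac{W_{ij}}{4E^2}\,2\pi\,\delta\bigl(E_j(\vv k)-E_i(\vv p)\bigr)\,,
\end{equation}
where $\tilde\chi$ is the Fourier transform of $\chi$. Pauli blocking drops out,
because the terms $f_if_j$ cancel between a process and its inverse, which have the
same Born rate and opposite $\vv q$.

The quantity $W_{ij}$ is the squared spinor matrix element, summed over the two
initial states and over final spins. A Dirac neutrino with spin four-vector $S$
contributes $\frac12{\rm tr}[\slashed k\slashed JP_L\slashed\ell\slashed J]$, where
$\ell=p-m_iS$. The oppositely polarized antineutrino contributes the same amount.
For Majorana neutrinos, the vertex is
$\slashed J(e^{i\varphi}P_L-e^{-i\varphi}P_R)$ and all spins are summed. The traces
give, in terms of Minkowski products,
\begin{align}
W^{\rm D}&=2\left[2(kJ)(\ell J)-(k\ell)\,J^2\right],\label{eq:WD}\\
W^{\rm M}&=4\left[2(kJ)(pJ)-\bigl((kp)+m_im_j\cos2\varphi_{ij}\bigr)J^2\right].
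\label{eq:WM}
\end{align}

The energy delta function equals $2E\,\delta(q^2-2\,\vv p\cdot\vv q-\Delta_{ij})$,
with $q=|\vv q|$. It therefore confines $\vv p$ to the plane
\begin{equation}
\vv p\cdot\uv q=\xi_{ij}\equiv\frac{q^2-\Delta_{ij}}{2q}\,.
\end{equation}
Dividing Eq.~(\ref{eq:golden}) by the target mass, we obtain
\begin{equation}
\label{eq:master}
\vv a=\frac{a_0}{T^3}\int d\mu(\vv q)\,\uv q\,K_-(\vv q)\,,\qquad
a_0=\frac{2G_F^2\rho_{\rm t}T^3}{m_u^2}
=2.90\times10^{-31}\acc\left(\frac{\rho_{\rm t}}{\rm g/cm^3}\right).
\end{equation}
Here $K_-(\vv q)=\frac12[K(\vv q)-K(-\vv q)]$, and
\begin{equation}
\label{eq:K}
d\mu=\frac{|\tilde\chi(\vv q)|^2}{\int\chi}\,\frac{d^3q}{(2\pi)^3}\,,\qquad
K(\vv q)=\sum_{ij}\int\frac{d^3p}{(2\pi)^2}\,
\delta(\vv p\cdot\uv q-\xi_{ij})\,f_i(\vv p)\,\frac{W_{ij}}{4E}\,.
\end{equation}
The shape enters only through the positive measure $d\mu$. This measure is even in
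$\vv q$, which is why only $K_-$ contributes. By Parseval's theorem,
\begin{equation}
\label{eq:parseval}
\int d\mu=\frac{\int\chi^2}{\int\chi}\le1\,.
\end{equation}

Let us evaluate the kernel for an unpolarized target and $m_i\gg T$. Besides elastic
scattering, there are the conversions with $m_i>m_j$. These are confined to a shell
of width $O(T)$ around $q=Q_{ij}\equiv\sqrt{\Delta_{ij}}>51\,T$. The reverse
conversions require $p\ge Q_{ij}$ and are exponentially rare. We neglect relative
corrections of order $T/m_i$ and $T/Q_{ij}$, and put $\vv p'=\vv p-m_i\vv u$. Then
$\ell=m_i(1,\uv p')$, and in a conversion $\vv k=-Q_{ij}\uv q$. Hence
\begin{equation}
\label{eq:Wnr}
\frac{W_{ij}}{2m_i^2c_{ij}^2}=
\begin{cases}
1 & \text{Dirac, elastic},\\
1-\beta_{ij}\,\uv p'\cdot\uv q & \text{Dirac, conversion},\\
2\eta_{ij} & \text{Majorana, conversion},
\end{cases}
\end{equation}
where $\beta_{ij}=Q_{ij}/m_i$ and $\eta_{ij}=1-(m_j/m_i)\cos2\varphi_{ij}$. The
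integrals of $f_0$ and of $f_0\,\uv p'\cdot\uv q$ over the plane
$\vv p'\cdot\uv q=t$ are
\begin{equation}
R_0(t)=2\pi\int_{|t|}^\infty p\,f_0\,dp\,,\qquad
R_1(t)=2\pi t\int_{|t|}^\infty f_0\,dp\,.
\end{equation}
The three cases thus contribute to $K$ the amounts $m_ic_{ij}^2/8\pi^2$ times $R_0$,
$R_0-\beta_{ij}R_1$, and $2\eta_{ij}R_0$. They are evaluated at
$t=\xi_{ij}-m_iu\cos\theta$, where $\cos\theta=\uv q\cdot\uv u$. Writing the odd
part as an integral over the $t$-derivative, we find
\begin{equation}
\label{eq:wind}
K_-=\frac{uT\cos\theta}{4\pi}\sum_{m_i\ge m_j}m_i^2c_{ij}^2\,
\bar h_{ij}(\xi_{ij}/T)\,,
\end{equation}
where, with $g(x)=x/(e^{|x|}+1)$,
\begin{equation}
\label{eq:h}
h_{ij}(x)=
\begin{cases}
g(x) & \text{Dirac, elastic},\\
g(x)+\beta_{ij}\left[\ln(1+e^{-|x|})-|g(x)|\right] & \text{Dirac, conversion},\\
2\eta_{ij}\,g(x) & \text{Majorana, conversion}.
\end{cases}
\end{equation}
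The bar denotes the mean over an interval of half-width $w_i|\cos\theta|$ around the
argument, with $w_i=m_iu/T$. To first order in $u$, it can be omitted. We will need
$g_{\max}=g(1.278)=0.2785$.

\section{\label{shape}Which Shape?}

According to Eq.~(\ref{eq:parseval}), structuring a target only redistributes a
limited weight among the momentum transfers $\vv q$. Since $\chi\ge0$, it cannot
even do that freely. In this section, we determine how well it can be done.

\subsection{Elastic scattering}

\subsubsection{The best target for Dirac neutrinos}

For elastic scattering of Dirac neutrinos, to first order in $u$, the least upper
bound of $|\vv a|$ over all $\chi$ is
\begin{align}
a_{\max}&=\lambda\,a_0\,\frac u{4\pi}\sum_i\frac{m_i^2}{T^2}\,c_{ii}^2
\nonumber\\
&=4.0\times10^{-32}\acc\left(\frac{\rho_{\rm t}}{\rm g/cm^3}\right)
\sum_i\left(\frac{m_i}{0.05\ {\rm eV}}\right)^2\left(\frac{c_{ii}}{0.29}\right)^2,
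\label{eq:plate}
\end{align}
where
\begin{equation}
\label{eq:lambda}
\lambda=\max_{L>0}\frac{\Phi(L)}L=0.1860\,,\qquad
\Phi(L)=\ln\left(\frac L2\coth\frac L2\right).
\end{equation}
The maximum lies at $L_*=5.02$. The bound is reached, in the limit of large lateral
size, by a solid plate which faces the wind and has the thickness
$L_*/2\pi T=0.94$~mm. This thickness depends neither on the material nor on the
neutrino masses.

In view of Eqs.~(\ref{eq:master}) and (\ref{eq:wind}), we have to prove that
\begin{equation}
\label{eq:claim}
\int d\mu\;(\uv q\cdot\uv e)(\uv q\cdot\uv u)\,g(q/2T)\le\lambda
\end{equation}
for every unit vector $\uv e$, and that the plate gives equality. We proceed in five
steps.

\paragraph{Reduction to one dimension.}
Choose the $z$-axis along $\uv e+\uv u$ (arbitrarily, if this vector vanishes). Then
$(\uv q\cdot\uv e)(\uv q\cdot\uv u)\le\frac14[\uv q\cdot(\uv e+\uv u)]^2\le
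q_z^2/q^2$. Since $g(x)/x^2$ decreases for $x>0$, the integrand in
Eq.~(\ref{eq:claim}) is at most $g(|q_z|/2T)$. By Parseval's theorem in the two
transverse directions, each line parallel to the $z$-axis can now be treated
separately. With lengths measured in units of $1/2\pi T$, it remains to show that
\begin{equation}
I\equiv\frac1{\int\chi}\int_{-\infty}^\infty\frac{dq}{2\pi}\,g(\pi|q|)\,
|\tilde\chi(q)|^2\le\lambda
\end{equation}
for every integrable function $0\le\chi(z)\le1$ of one variable.

\paragraph{The plate.}
The standard integral
\begin{equation}
\label{eq:sine}
2\int_0^\infty\frac{\sin qr}{e^{\pi q}+1}\,dq=\frac1r-\frac1{\sinh r}=\Phi'(r)
\end{equation}
shows that an interval of length $L$, for which $|\tilde\chi|^2=2(1-\cos qL)/q^2$,
has $I=\Phi(L)/L$. For a plate of thickness $L$ with normal $\uv u$ and growing
lateral size, $d\mu$ concentrates on $\vv q\parallel\uv u$. The integrand in
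Eq.~(\ref{eq:claim}) is bounded and continuous, so that for $\uv e=\uv u$ the
integral tends to $\Phi(L)/L$. Thus $\lambda$ cannot be lowered.

\paragraph{A constraint on all profiles.}
For general $\chi$, define
\begin{equation}
\gamma(r)=\frac1{\int\chi}\int dz\,\chi(z)\,[1-\chi(z+r)]\,,\qquad
G(r)=\int_0^r\gamma(r')\,dr'\,.
\end{equation}
Clearly $0\le\gamma\le1$. Differentiating Eq.~(\ref{eq:sine}) shows that the inverse
Fourier transform of $g(\pi|q|)$ is $\Phi''/2$. Therefore
$I=\int_0^\infty\Phi''(1-\gamma)\,dr$. Since $\Phi'(0)=\Phi'(\infty)=0$ and
$\Phi''=O(r^{-2})$, this becomes
\begin{equation}
\label{eq:IG}
I=-\int_0^\infty\Phi''\gamma\,dr=\int_0^\infty\Phi'''G\,dr\,.
\end{equation}
For any $A,B,C\in[0,1]$ one has
\begin{equation}
A(1-B)+B(1-C)-A(1-C)=B(1-A)(1-C)+(1-B)AC\ge0\,.
\end{equation}
Inserting $\chi(z)$, $\chi(z+r')$, and $\chi(z+r)$, and integrating over $z$, gives
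$\gamma(r)\le\gamma(r')+\gamma(r-r')$.\footnote{For indicator functions, this is a
known property of Matheron's covariogram, see e.g.\ Ref.~\cite{Galerne}.} A further
integration over $0<r'<r$ yields
\begin{equation}
\label{eq:mono}
r\,\gamma(r)\le2\,G(r)\,,\qquad\text{i.e.}\quad G(r)/r^2\ \text{is non-increasing}.
\end{equation}

\paragraph{The sign of $\Phi'''$.}
From Eq.~(\ref{eq:sine}),
\begin{align}
2r^3\sinh^3r\;\Phi'''(r)&=\sinh3r-3\sinh r-r^3\cosh2r-3r^3\nonumber\\
&=\sum_{n=7,9,\dots}\left[3^n-3-2^{n-3}n(n-1)(n-2)\right]\frac{r^n}{n!}\,.
\end{align}
The bracket is negative for $n=7,9,11,13$ and positive for $n=15$. It remains
positive beyond, because under $n\to n+2$ the term $3^n-3$ grows by a factor larger
than 9, and the other term by a factor smaller than 6. The series divided by
$r^{14}$ is therefore strictly increasing. Hence $\Phi'''$ has exactly one positive
zero $r_1$, and is negative below it and positive above it. From
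$\Phi'''(4.5)=-2.9\times10^{-4}$ and $\Phi'''(4.6)=4.3\times10^{-4}$, we have
$4.5<r_1<4.6$. Both $r\Phi'=1-r/\sinh r$ and $\Phi$ are increasing, so that
\begin{equation}
\label{eq:r1}
r_1\Phi'(r_1)>0.89\,,\qquad\Phi(r_1)<0.86\,.
\end{equation}

\paragraph{Comparison with a plate.}
Put $s=2G(r_1)/r_1^2$. Define $\gamma_*(r)=sr$ for $r\le r_1$ and
$\gamma_*(r)=\min(sr,1)$ for $r>r_1$, and let $G_*(r)=\int_0^r\gamma_*$. For
$r\le r_1$, Eq.~(\ref{eq:mono}) gives $G\ge G_*$, with equality at $r_1$. For
$r>r_1$, it gives $\gamma\le2G/r\le sr$, so that $\gamma\le\gamma_*$ and $G\le G_*$.
Thus $\Phi'''G\le\Phi'''G_*$ everywhere, and
\begin{equation}
I\le-\int_0^\infty\Phi''\gamma_*\,dr=
\begin{cases}
s\,\Phi(1/s)\,, & s\le1/r_1\,,\\
\Phi'(r_1)-s\left[r_1\Phi'(r_1)-\Phi(r_1)\right], & s>1/r_1\,.
\end{cases}
\end{equation}
The first expression is at most $\lambda$ by definition. The second decreases with
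$s$, by Eq.~(\ref{eq:r1}), and is therefore at most $\Phi(r_1)/r_1\le\lambda$. This
completes the proof.

\medskip
The result settles the question of foams and laminates. They allow a large mass, but
they cannot raise the elastic acceleration above that of a single plate. A stack of
plates at a large spacing $D$ approaches the optimum, the interference terms falling
off as $\Phi''(D)\sim-D^{-2}$. For spheres, and for foams or grain assemblies with a
rotation invariant $d\mu$, the integral~(\ref{eq:claim}) is at most
$g_{\max}/3=0.0928$. The plate beats all of these by at least a factor of two.

The usual estimates, on the other hand, cannot be realized by any target. For
tungsten and $m_\nu=0.05$~eV, Eq.~(\ref{eq:old}) exceeds Eq.~(\ref{eq:plate}) by
more than two orders of magnitude. For one unclustered non-relativistic species
scattering off nuclei, Eq.~(3.13) of Ref.~\cite{Shergold} reads
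$a=0.363\,a_0Y_n^2u\,m^2/T^2$ in our notation. For the same coupling, $c=-Y_n/2$,
the largest possible coefficient is $\lambda/16\pi=0.0037$.

Two of our assumptions can be relaxed. Higher orders in the wind are bounded as
follows. For $x>0$ we have $g''=[x\tanh(x/2)-2]/[4\cosh^2(x/2)]$, so that
$|g''|\le1/2$ and $|\bar g-g|\le w_i^2/12$. To all orders in $w_i$, the optimum is
therefore given by Eq.~(\ref{eq:plate}), with $\lambda$ changed by at most
$\max_iw_i^2/12$. This is 0.011 for a mass of 0.05~eV. Moreover, if the composition
varies within the target and $c_{ii}(\vv x)$ keeps its sign, the proof applies to
$\chi\propto|c_{ii}\rho|$. The bound then holds with $c_{ii}^2\rho_{\rm t}$ replaced
by $\max|c_{ii}|\,\max|c_{ii}\rho|$.

\subsubsection{The gain from clustering}

Equation~(\ref{eq:old}) is linear in the overdensity at fixed $v_{\rm rel}$. The
ceiling, in contrast, grows only with its cube root. To see this, replace $f_0$ by
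any non-relativistic distribution $f(p)$ which is non-increasing and obeys the phase
space bound $f\le1/2$~\cite{TG}. The clustered distributions of
Refs.~\cite{Ringwald,RW} are, to a good approximation, of this type. The elastic
term of Eq.~(\ref{eq:wind}) then holds with $g$ replaced by $\xi f(|\xi|)/T$.
Monotonicity implies $n_\nu\ge p^3f(p)/6\pi^2$, and hence
$(pf)^3\le3\pi^2n_\nu/2$. With $\bar n_\nu=3\zeta(3)T^3/4\pi^2$ and
Eq.~(\ref{eq:parseval}), we obtain
\begin{equation}
\label{eq:cluster}
|\vv a|\le a_0\,\frac u{4\pi}\sum_i\frac{m_i^2}{T^2}\,c_{ii}^2
\left(\frac{9\,\zeta(3)}8\,\frac{n_{\nu_i}}{\bar n_\nu}\right)^{1/3},
\end{equation}
for every shape and to all orders in $w_i$. The most favorable case of
Ref.~\cite{Ringwald} has $m_\nu=0.6$~eV, $n_\nu/\bar n_\nu=20$, and
$u=7.7\times10^{-4}$. For tungsten, Eq.~(\ref{eq:cluster}) then allows at most
$1.6\times10^{-27}\acc$, about thirty times less than Eq.~(\ref{eq:old}).

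\subsubsection{\label{majel}Majorana neutrinos}

For elastic scattering off an unpolarized target, Eq.~(\ref{eq:WM}) gives exactly
$W^{\rm M}=8c_{ii}^2(|\vv p|^2-\xi^2)$, with $\xi=q/2$. The term of first order in
$u$ in Eq.~(\ref{eq:f}) is $-Ef_0'\,\vv u\cdot\uv p$, and on the plane of
integration $\uv p$ averages to $(\xi/p)\,\uv q$. After an integration by parts, we
find for arbitrary masses\footnote{A massless Dirac state has the same kernel, and
is negligible in Eq.~(\ref{eq:plate}).}
\begin{equation}
K_-=\frac2\pi\,u\cos\theta\;\xi\int_\xi^\infty p\,f_0\,dp\;\sum_ic_{ii}^2\,.
\end{equation}
The function $\xi\int_\xi^\infty pf_0\,dp$ takes its maximum, $0.783\,T^3$, at
$\xi=1.73\,T$. By Eq.~(\ref{eq:parseval}), every shape obeys
\begin{equation}
\label{eq:majbound}
|\vv a|\le0.50\,a_0\,u\sum_ic_{ii}^2=4.0\times10^{-34}\acc\quad\text{(tungsten)}.
\end{equation}
A magnetization adds to $W^{\rm M}$ the term $8m_i^2b_{ii}^2$, at leading order in
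the neutrino velocity. Its contribution is bounded by Eq.~(\ref{eq:plate}), with
$4b_{ii}^2$ in place of $c_{ii}^2$. The interference term is proportional to
$\vv p_\perp\cdot\uv s$, where $\vv p_\perp$ is transverse to $\vv q$. At first
order in $u$, its contribution to $K$ is even in $\vv q$ and gives no force. For
iron and minimal masses, the total stays below $5\times10^{-33}\acc$.

\subsection{Mass conversion}

Liao's resonant conversion~\cite{Liao} is not subject to the bound
(\ref{eq:majbound}). To first order in $u$, the largest acceleration which a channel
$i\to j$ can give to any target is
\begin{equation}
\label{eq:conv}
a_{ij}=\kappa\,a_0\,\frac u{4\pi}\,\frac{m_i^2}{T^2}\,c_{ij}^2\,\max|h_{ij}|\,,
\qquad0.461\le\kappa\le\frac12\,.
\end{equation}
By Eq.~(\ref{eq:h}), $\max|h_{ij}|$ equals $2\eta_{ij}\,g_{\max}$ for Majorana
neutrinos, and is at most $(1-\beta_{ij})g_{\max}+\beta_{ij}\ln2$ for Dirac
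neutrinos.

For the upper bound on $\kappa$, we use the positivity of $\chi$ in the manner of
linear programming bounds for packings~\cite{CE}. Let $\uv n$ be a unit vector and
$\vv d=\pi\uv n/Q$, with $Q=Q_{ij}$. Then
\begin{equation}
\label{eq:half}
\int d\mu\,\sin^2\frac{\vv q\cdot\vv d}2
=\frac{\int\chi^2-\int\chi(\vv x)\,\chi(\vv x+\vv d)}{2\int\chi}\le\frac12\,.
\end{equation}
The concavity of the sine on $[0,\pi]$ implies, for $q\le2Q$,
\begin{equation}
\label{eq:jordan}
(\uv q\cdot\uv n)^2\,\sin^2\frac{\pi q}{2Q}\le\sin^2\frac{\vv q\cdot\vv d}2\,.
\end{equation}
The function $h_{ij}$ falls off exponentially away from $q=Q$, on the scale $T$. For
$|q-Q|<Q/2$ we thus have
$|h_{ij}|\le[1+O(T^2/Q^2)]\max|h_{ij}|\sin^2(\pi q/2Q)$, and the remaining momenta
contribute an exponentially small amount. To this accuracy,
Eqs.~(\ref{eq:half}) and (\ref{eq:jordan}) give
$\int d\mu\,(\uv q\cdot\uv n)^2|h_{ij}|\le\frac12\max|h_{ij}|$. The bound on
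$|\vv a|$ follows from
$2|\uv q\cdot\uv e|\,|\uv q\cdot\uv u|\le(\uv q\cdot\uv e)^2+(\uv q\cdot\uv u)^2$.

For the lower bound, take a wide laminate facing the wind, of total thickness much
larger than $1/T=1.2$~mm. Let the material fill a fraction $\epsilon$ of each
period, and tune the fundamental wave number to the maximum of $|h_{ij}|$. The two
fundamental harmonics have Fourier coefficients of modulus $\sin(\pi\epsilon)/\pi$.
Their weight in $d\mu$ is therefore
\begin{equation}
\label{eq:laminate}
\frac{2\sin^2\pi\epsilon}{\pi^2\epsilon}=0.461\qquad\text{for}\quad\epsilon=0.371\,.
\end{equation}
This laminate reaches at least 92\,\% of what any three-dimensional structure can
extract from the channel.

For normal ordering, the best Majorana channel is $3\to1$, with a period near
25~$\mu$m. For inverted ordering it is $2\to1$, with a period near 143~$\mu$m,
unless $\eta_{21}$ is small. Through $\eta_{21}$, this force varies by two orders of
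magnitude with the Majorana phase $2\varphi_{21}$. At its largest it is
$8\times10^{-31}\acc$ in tungsten, more than any tungsten target can receive from
Dirac neutrinos of the same masses. The entries ``all'' in Table~\ref{tab:results}
are the sums of the ceilings of the individual channels.

\section{\label{nowind}Without a Wind?}

A gas in thermal equilibrium exerts no force on a body at rest in it. The C$\nu$B,
however, is far from equilibrium even in its own rest frame. Its occupation numbers
depend on momentum rather than energy, so that a populated heavy state is degenerate
with empty light ones. This is known to allow a net energy transfer to spin
systems~\cite{ADG}. In the Dirac case, half of the helicity states are empty as
well. In this section, we show that parity violation turns either imbalance into a
force on a magnet.

The mechanism is akin to the recoil of a magnetized neutron star from asymmetric
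neutrino emission~\cite{Chugai}. It differs from the parity violating pair
potentials in a neutrino background~\cite{Ghosh}, since pair potentials give no net
force on the pair~\cite{Gan}.

We set $\vv u=0$. The terms of Eqs.~(\ref{eq:WD}) and (\ref{eq:WM}) proportional to
$c_{ij}^2$ and to $b_{ij}^2$ are then even under
$(\vv p,\vv k)\to(-\vv p,-\vv k)$, and do not contribute to $K_-$. The interference
between density and spin is odd:
\begin{equation}
\label{eq:Wodd}
W^{\rm D}_{\rm odd}=4\,b_{ij}c_{ij}\,(E\boldsymbol\ell+\ell^0\vv k)\cdot\uv s\,,
\qquad
W^{\rm M}_{\rm odd}=8\,b_{ij}c_{ij}\,E\,(\vv p+\vv k)\cdot\uv s\,.
\end{equation}
Neutrinos and antineutrinos contribute with the same sign, so no lepton asymmetry is
required.

\subsection{Thrust from mass conversion}

Consider Majorana neutrinos. On the plane of integration, $\vv p+\vv k=2\vv p-\vv q$
averages to $(2\xi_{ij}-q)\,\uv q=-(\Delta_{ij}/q)\,\uv q$. Equation~(\ref{eq:K})
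then gives, without any non-relativistic approximation,
\begin{equation}
\label{eq:KM}
K_-^{\rm M}=-\,\frac{\uv q\cdot\uv s}{\pi q}\sum_{ij}b_{ij}c_{ij}\,\Delta_{ij}
\int_{|\xi_{ij}|}^\infty p\,f_i(p)\,dp\,.
\end{equation}
As a check, suppose that all $f_i$ were the same function of the energy. Because
$p\,dp=E\,dE$ and $m_i^2+\xi_{ij}^2=m_j^2+\xi_{ji}^2$, the terms $ij$ and $ji$ would
then cancel, as thermodynamics demands.

In the actual C$\nu$B they do not cancel. At $q=Q_{ij}$, the downward integral
starts at $p=0$ and equals $\pi^2T^2/12$. The upward integral starts at $p=Q_{ij}$
and is negligible. Consequently, the laminate~(\ref{eq:laminate}), with the period
$2\pi/Q_{21}=143\ \mu$m and with spins aligned along its normal, has the
acceleration
\begin{align}
\vv a&=-0.461\,\frac\pi{12}\,a_0\,|U_{e1}U_{e2}|^2\,Y_eY_s\,
\frac{\sqrt{\Delta_{21}}}T\;\uv s\nonumber\\
&=-5.1\times10^{-32}\acc\left(\frac{\rho_{\rm t}}{7.87\ {\rm g/cm^3}}\right)
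\left(\frac{Y_e}{0.466}\right)\left(\frac{Y_s}{0.0376}\right)\uv s\,.
\label{eq:thrust}
\end{align}
The laminate converts slow $\nu_2$ into faster $\nu_1$, emits them preferentially
along the electron spins, and recoils. Equations~(\ref{eq:half}) and
(\ref{eq:jordan}) apply to this kernel too, with $\uv s$ in place of $\uv u$. No
other shape can therefore raise the factor 0.461 above $1/2$ in this channel.

Equation~(\ref{eq:thrust}) contains neither the absolute neutrino mass, nor the mass
ordering, nor the Majorana phases. A wind hardly affects the part of the force which
is odd in $\uv s$. It shifts the lower limit of the downward integral from 0 to at
most $m_2u$, which reduces the result by a fraction of at most $3w_2^2/\pi^2$. This
is 4\,\% for $m_2=0.05$~eV.

The thrust is more than 120 times the elastic ceiling~(\ref{eq:majbound}) for
tungsten. For minimal masses, it is ten times the elastic ceiling for magnetized
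iron, and for normal ordering it also exceeds the wind force on the best
single-period tungsten laminate by 70\,\%. Furthermore, it changes sign with the
magnetization, and can thus be modulated without moving the target.

\subsection{Thrust from helicity}

A left-helical Dirac neutrino has $\ell=(E+p)(1,\uv p)$. Averaging
Eq.~(\ref{eq:Wodd}) over the plane of integration, we obtain
\begin{equation}
\label{eq:KD}
K_-^{\rm D}=\frac{\uv q\cdot\uv s}{2\pi}\sum_{ij}b_{ij}c_{ij}
\int_{|\xi_{ij}|}^\infty dp\,f_i(p)\left(1+\frac pE\right)
\left[E\,\xi_{ij}-p\,(q-\xi_{ij})\right].
\end{equation}
For a non-relativistic $\nu_i$ at $q=Q_{ij}$, this is one half of
Eq.~(\ref{eq:KM}). In addition, there is now an elastic term. Setting $q=2\xi$, it
reads
\begin{equation}
\frac{\uv q\cdot\uv s}{2\pi}\,b_{ii}c_{ii}\,m_i^2\,\xi\int_\xi^\infty
\frac{f_0}E\,dp\;\simeq\;
\frac{\uv q\cdot\uv s}{2\pi}\,b_{ii}c_{ii}\,m_iT\,\xi\,\ln(1+e^{-\xi/T})\,,
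\end{equation}
where the second form holds for $m_i\gg T$. It vanishes for a massless neutrino,
which cannot reach the empty helicity states. For a plate of thickness $L/2\pi T$
with normal $\uv s$, we expand the logarithm and integrate term by term, with the
result
\begin{equation}
\label{eq:thrustD}
\vv a=\uv s\;\Lambda(L)\,a_0\sum_ib_{ii}c_{ii}\,\frac{m_i}{2\pi T}\,,\qquad
\Lambda(L)=\frac1L\sum_{n=1}^\infty\frac{(-1)^{n+1}}n
\ln\left(1+\frac{L^2}{n^2\pi^2}\right).
\end{equation}
The 0.94~mm plate has $\Lambda(L_*)=0.215$. For iron and minimal normally ordered
masses, this gives $1.1\times10^{-31}\acc$. Equation~(\ref{eq:KM}) has no elastic
term, so that such a thrust would identify neutrinos as Dirac particles. Unlike
Eq.~(\ref{eq:thrust}), it relies on the survival of the primordial helicity, and is
reduced to the extent that gravitational deflection depolarizes the
background~\cite{Baym}.

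\section{\label{conclusions}Conclusions}

We have determined how strongly the C$\nu$B can accelerate a static, rigid target at
order $G_F^2$. The main findings are as follows.
\begin{itemize}
\item[i)] The elastic wind acceleration from unclustered Dirac neutrinos has the
sharp maximum~(\ref{eq:plate}), reached by a plate of thickness 0.94~mm. No foam,
grain assembly, or laminate does better. With clustering, the
ceiling~(\ref{eq:cluster}) grows only as the cube root of the overdensity.
\item[ii)] In each mass changing channel, a laminate filled to 37\,\% is within
8\,\% of the best possible target.
\item[iii)] A magnet is pushed along its axis even by an isotropic, lepton symmetric
background. For Majorana neutrinos, this thrust is fixed by measured parameters,
Eq.~(\ref{eq:thrust}), and lies one to two orders of magnitude above the elastic
wind ceilings in Table~\ref{tab:results}.
\end{itemize}
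Some questions remain open. We have not closed the gap of 8\,\% in ii). Where
several channels are comparable, the summed ceilings lie a factor of two to three
above our designs. Time-dependent targets, forces between neighboring bodies, and
anisotropies other than a wind are outside the scope of the bounds. Nor have we
studied the magnetic disturbances which a measurement of iii) would face.

None of these forces is within experimental reach. For minimal neutrino masses, the
best tungsten target falls seven orders of magnitude short of the sensitivity of
$10^{-23}\acc$ proposed for future torsion balances~\cite{Hagmann}. Our bounds show
that no shaping of a static target can make up this deficit.

\end{document}
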